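\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\ov}{\overline}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\vir}{{\rm vir}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A short proof of the splitting theorem\\ for Hamiltonian fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

Lalonde and McDuff proved that the rational cohomology of a Hamiltonian bundle $M\to P\to B$ is $H^*(B)\otimes H^*(M)$ when $B$ is a coadjoint orbit, a product of spheres including at most three circles, a complex blowup of a product of projective spaces, or a complex of dimension at most three. We give a short proof of this theorem. It does not assume the case $B=S^2$, and it uses neither quantum homology nor the Seidel representation. From the theory of holomorphic curves we need only the virtual class of a single moduli space, which we evaluate in a region where the curves are the horizontal spheres of a product. The argument also applies over every rationally connected projective manifold.

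\medskip
\noindent keywords: Hamiltonian bundle, c-splitting, rational variety, virtual fundamental class

\tableofcontents

\section{Introduction and main results}

This section states the splitting theorem, and then the result about rational manifolds from which we derive all its cases. Along the way we explain the idea of the proof and what it owes to earlier work. We end with the standard consequence for the action of $\Ham(M)$ on homology.

\subsection{The splitting theorem}

Let $(M,\omega)$ be a closed symplectic manifold. A bundle $M\to P\to B$ is {\it Hamiltonian} if its structure group is the path connected group $\Ham(M)$ of Hamiltonian diffeomorphisms. Fibers and bases are taken to be connected, and (co)homology is rational unless we say otherwise.

As in~\cite{LM}, a bundle is called {\it c-split} if $H_*(M)\to H_*(P)$ is injective or, equivalently, if $H^*(P)\to H^*(M)$ is onto. The Leray--Hirsch theorem then gives an additive isomorphism $H^*(P)\cong H^*(B)\otimes H^*(M)$. Any pullback of a c-split bundle is c-split.

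\begin{thm}[Lalonde--McDuff {\cite[Theorem 1.14]{LM}}]\label{thm:split}
A Hamiltonian bundle over a compact CW complex $B$ is c-split under any one of the following hypotheses:
\begin{itemize}
\item[(i)] $B$ is homotopy equivalent to a coadjoint orbit of a compact Lie group, or to a product of spheres of which at most three are circles;
\item[(ii)] $B$ is homotopy equivalent to a complex blowup of a product of complex projective spaces;
\item[(iii)] $\dim B\le 3$.
\end{itemize}
\end{thm}

In (ii) we allow any finite sequence of blowups along complex submanifolds.

The proof in~\cite{LM} starts from the case $B=S^2$, due to Lalonde--McDuff--Polterovich~\cite{LMP} and McDuff~\cite{Mc}. That case was obtained from the composition law for Seidel's operators on quantum homology~\cite{Se}. Parts (i) and (iii) are deduced from it topologically. Part (ii) needs a second analytic argument, in which virtual cycles are built compatibly with the projection to $B$, so that the Gromov--Witten invariants of $P$ can be compared with those of its restriction to a line.

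This comparison was developed by Hyvrier~\cite{Hy} and by Bai--Pomerleano--Xu~\cite{BPX}. The latter authors prove splitting with coefficients in any field when $B$ is a stably rational projective manifold. Both papers again use the invertibility of Seidel's operators.

\subsection{Bundles over rational manifolds}

Let us say that a smooth bundle $P\to B$ of closed manifolds is {\it coupled} if $P$ carries a closed $2$-form $\tau$ that is nondegenerate on every fiber. A Hamiltonian bundle over a closed manifold may be taken to be smooth~\cite{MW}, and it is then coupled by the form of Guillemin--Lerman--Sternberg: see~\cite{GLS} or~\cite[Chapter 6]{MS}. A complex projective manifold is {\it rational} if it is birational to some $\CP^m$. Such a manifold is simply connected, because the fundamental group is a birational invariant.

\begin{thm}\label{thm:rat}
Every coupled bundle over a rational projective manifold is c-split.
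\end{thm}

Here is the idea. The base $B$ is swept out by rational curves through one point. The bundle is usually nontrivial over these curves, so their holomorphic lifts to $P$ are hard to count. We therefore attach to all of them, at their common point, one fixed sphere in the opposite homotopy class, and smooth the nodes. The resulting family no longer maps holomorphically to $B$. This does no harm, since the map serves only to pull back the bundle. Near one smoothed curve the pullback is a product, and there the holomorphic lifts can be written down. They are the only curves that we have to count.

The degeneration of a product into a bundle over $S^2$ and its inverse comes from~\cite{LMP,Mc}. Abouzaid--McLean--Smith~\cite[\S3]{AMS} observed that it proves the case $B=S^2$ with one moduli space and no Seidel representation, and theirs is the argument closest to ours. What we add is a way to make this degeneration along an entire family of curves, whose singular members may be arbitrary. A general rational base then needs no more analysis than $S^2$ does. In particular, no two virtual cycles are ever compared.

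The two substantial results that we quote are the existence of the virtual class (Theorem~\ref{thm:vir}) and Hironaka's resolution of the indeterminacy of a rational map~\cite{Hi}. Birational modification of the base is also used in~\cite{BPX}.

\subsection{The action of $\Ham(M)$ on homology}

The case in which $B$ is a sphere has the following consequence.

\begin{cor}[{\cite[Theorem 1.16]{LM}}]\label{cor:act}
For $k>0$ the map
\[
H_k(\Ham(M))\otimes H_*(M)\to H_{*+k}(M)
\]
induced by the action of $\Ham(M)$ on $M$ is zero.
\end{cor}

We build the family of curves in \S\ref{se:base} and prove Theorem~\ref{thm:rat} in \S\ref{se:rat}. Theorem~\ref{thm:split} and its corollary are deduced in \S\ref{se:other}.

\section{Changing the base}\label{se:base}

After two elementary lemmas, we replace a rational manifold by a base that is better suited to counting curves. No analysis is involved.

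\subsection{Pullbacks and taming forms}\label{ss:tame}

The first lemma is called the Surjection Lemma in~\cite{LM}.

\begin{lemma}\label{le:sur}
Let $M\to P\to B$ be a bundle such that $\pi_1(B)$ acts trivially on $H^*(M)$, and let $h:B'\to B$ be onto in homology. If $h^*P$ is c-split, then so is $P$.
\end{lemma}

\begin{proof}
The map of Serre spectral sequences is injective on $E_2=H^*(B)\otimes H^*(M)$, and all differentials in its target vanish. By induction on the page, so do all differentials in its source.
\end{proof}

\begin{lemma}\label{le:tame}
Let $\alpha,\beta$ be real $2$-forms on the fibers of a complex vector bundle $(E,J)$ over a compact space. Suppose that $\alpha(v,Jv)\ge0$ for all $v$, and that $\beta(v,Jv)>0$ whenever $v\ne0$ and $\alpha(v,Jv)=0$. Then $\kappa\alpha+\beta$ tames $J$ for all large $\kappa$.
\end{lemma}

\begin{proof}
The unit vectors with $\beta(v,Jv)\le0$ form a compact set, on which $\alpha(v,Jv)$ has a positive lower bound.
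\end{proof}

For example, let $\pi:X\to N$ be coupled by $\tau$, and let $\sigma$ be a symplectic form on $N$ that tames an almost complex structure $j$. Choose a $\tau$-tame complex structure on the vertical tangent bundle, and lift $j$ to its $\tau$-orthogonal complement. This defines an almost complex structure $J$ on $X$ for which $\pi$ is holomorphic. For large $\kappa$ the closed form $\kappa\pi^*\sigma+\tau$ tames $J$, and so is symplectic. We refer to this as {\it Thurston's construction}: cf.~\cite[Chapter 6]{MS}.

\subsection{A family of null-homotopic spheres}

\begin{prop}\label{prop:base}
Let $B$ be a rational projective manifold of positive dimension. There are a closed symplectic manifold $N$ with a tame almost complex structure $j$, a smooth map $F:N\to B$, a connected open set $U\subset N$, and a proper holomorphic map $q:U\to S$ to a complex manifold, with the following properties.
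\begin{itemize}
\item[(a)] The map $F:U\to B$ is onto in homology.
\item[(b)] Over some open ball $S_0\subset S$, the map $q$ is holomorphically isomorphic to the projection $\CP^1\times S_0\to S_0$, and $F$ is constant on $q^{-1}(S_0)$. We write $C$ for one of the fibers over $S_0$.
\item[(c)] There is a holomorphic section of $q$ on whose image $\Sigma$ the map $F$ is null-homotopic.
\item[(d)] Any closed, connected, possibly nodal $j$-holomorphic curve in $U$ that is homologous to $C$ in $N$ lies in a fiber of $q$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: Lines through a point.}
By Hironaka's theorem there is a projective manifold $B'$ with birational morphisms to both $B$ and $\CP^m$. Choose a point $x$ in the open set on which $B'\to\CP^m$ is an isomorphism. Let $R$ be the blowup of $B'$ at $x$, and let $Z\cong\CP^{m-1}$ be the exceptional divisor. Projection from $x$ and the morphism to $B$ give holomorphic maps
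\[
p:R\to Z,\qquad g:R\to B.
\]
The map $p$ is the identity on $Z$. The map $g$ is constant on $Z$, and is onto in homology because it has degree one.

The morphism from $R$ to the one point blowup of $\CP^m$ is an isomorphism over the complement of a subvariety of complex codimension at least two. A general line through $x$ misses this subvariety. Hence $p$ is a trivial $\CP^1$-bundle near some point $z\in Z$.

\medskip\noindent
{\bf Step 2: Attaching the opposite sphere.}
Let $L\to Z$ be the normal bundle of $Z$ in $R$. Consider the projective completions
\[
\ov W=\PP(L\oplus\C)\supset L\supset Z,\qquad
R\times_Z\ov W=\PP(p^*L\oplus\C)\supset p^*L\supset R,
\]
where $Z$ and $R$ are embedded as zero sections. Let $\ov Y$ be the blowup of $R\times_Z\ov W$ along $Z\subset R$, and let $\ov q:\ov Y\to\ov W$ be the projection. Both $\ov Y$ and $\ov W$ are projective manifolds.

The center of the blowup has normal bundle $L\oplus L$. Therefore the exceptional divisor is the {\it product} $Z\times\CP^1$, and
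\[
\ov q^{\,-1}(Z)=R\cup(Z\times\CP^1),
\]
with $Z\subset R$ identified with $Z\times\{0\}$. The section $Z\times_Z\ov W$ contains the center as a hypersurface. Its proper transform $\ov\Sigma$ is thus a section of $\ov q$, and it meets $\ov q^{\,-1}(Z)$ in $Z\times\{\infty\}$.

Choose a continuous map $\gamma:\CP^1\to B$ with $\gamma(0)=g(Z)$ that represents the class $-g_*[p^{-1}(z)]\in H_2(B;\Z)$. Define $f:\ov q^{\,-1}(Z)\to B$ to be $g$ on $R$, and to be $(z',v)\mapsto\gamma(v)$ on $Z\times\CP^1$. Since $B$ is a Euclidean neighborhood retract, $f$ extends to a neighborhood in $\ov Y$, and after a homotopy it is smooth. This neighborhood contains the closure of
\[
Y=\ov q^{\,-1}(W)
\]
for a small open disc bundle $W\subset L$. The set $Y$ is connected, being a blowup of a disc bundle over $R$.

Because $Y$ contains $R$, the map $f:Y\to B$ is onto in homology. It is null-homotopic on $\ov\Sigma\cap Y\cong W$, which deformation retracts to $Z\times\{\infty\}$. Now fix a nonzero $t\in W\cap L_z$ and put $C=\ov q^{\,-1}(t)$. Away from the zero section $\ov q$ is a pullback of $p$, so it is a trivial $\CP^1$-bundle near $t$. The part of $Y$ over the disc $W\cap L_z$ is a one point blowup of $\CP^1\times(\mbox{disc})$, and in this surface $C$ is homologous to the sum of $p^{-1}(z)$ and $\{z\}\times\CP^1$. Hence
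\[
f_*[C]=g_*[p^{-1}(z)]+[\gamma]=0\quad\mbox{in }H_2(B;\Z)=\pi_2(B),
\]
and $f$ is null-homotopic on $C$.

\medskip\noindent
{\bf Step 3: Passing to a closed manifold.}
The map $f$ need not extend over $\ov Y$, so we use a neighborhood of its graph. Choose a smooth complex vector bundle $V\to B$ with $V\oplus TB\cong B\times\C^k$. The bundle $\widehat B=\PP(V\oplus\C)\to B$ is coupled by a curvature form of its hyperplane bundle. Thurston's construction gives $\widehat B$ a symplectic form $\widehat\omega$ and a tame almost complex structure. Along the zero section $B\subset\widehat B$ its complex tangent bundle is $V\oplus TB=B\times\C^k$.

Put $N=\ov Y\times\widehat B$, and let $F$ be the projection $N\to\widehat B\to B$. For a small ball $D\subset\C^k$ about $0$, the formula
\[
(y,w)\mapsto\bigl(y,\exp_{f(y)}w\bigr)
\]
embeds a neighborhood of the closure of $Y\times D$ as an open subset of $N$. We identify $Y\times D$ with its image $U$. Note that $F=f$ on $Y\times\{0\}$.

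If $D$ is small enough, $\widehat\omega$ is positive on the complex lines tangent to the $D$ factor, since this is so at $w=0$. Let $\omega_Y$ be a K\"ahler form on $\ov Y$. By Lemma~\ref{le:tame}, for large $\kappa$ the symplectic form $\kappa\omega_Y+\widehat\omega$ on $N$ tames the product complex structure on the closure of $Y\times D$. Tame almost complex structures are the sections of a bundle with contractible fibers, so this structure extends to a tame $j$ on $N$.

Set
\[
S=W\times D,\qquad q=\ov q\times{\rm id},\qquad \Sigma=(\ov\Sigma\cap Y)\times D.
\]
Then (a) and (c) hold by Step 2. Since $F$ is null-homotopic on $C=C\times\{0\}$, we may change it by a homotopy so that it is constant near $C$. This gives (b) without affecting (a) and (c).

Finally, the map $N\to\ov Y\to\ov W$ is holomorphic on $U$ and sends $[C]$ to zero. A curve as in (d) therefore projects to a holomorphic curve of zero area in $\ov W$, that is, to a point. Its projection to $D$ is constant by the maximum principle. This proves (d).
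\end{proof}

\section{Splitting over a rational base}\label{se:rat}

We first state what we need about holomorphic curves, and then apply it to the pullback of a coupled bundle to $N$.

\subsection{The virtual class}

Let $X$ be a closed symplectic manifold, $J$ a tame almost complex structure, and $A\in H_2(X;\Z)$. Let $\ov\Mm$ be the space of stable $J$-holomorphic maps of genus zero in class $A$ with two marked points. It is compact and Hausdorff in the Gromov topology, and has evaluation maps $\ev_1,\ev_2$ to $X$. The image of a stable map varies continuously in the Hausdorff metric. A curve is {\it regular} if its linearized Cauchy--Riemann operator is onto. On $\ov\Mm$ and its open subsets we use \v Cech cohomology, and $H^*_c$ denotes cohomology with compact supports.

\begin{thm}\label{thm:vir}
Let $d=\dim X+2c_1(A)-2$. There is a linear map $\vir:H^d(\ov\Mm)\to\Q$ with the following property. If $O\subset\ov\Mm$ is an open set of regular embedded spheres, and hence an oriented $d$-manifold, then the composite
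\[
H^d_c(O)\longrightarrow H^d(\ov\Mm)\stackrel{\vir}\longrightarrow\Q
\]
is integration over $O$.
\end{thm}

This is the virtual fundamental class by which Gromov--Witten invariants are defined. A convenient reference is Hirschi--Swaminathan~\cite[\S1.1 and Theorem 1.1]{HS}, who extend the construction of~\cite{AMS}; another construction is given in~\cite{Pa}. In~\cite{HS} the space $\ov\Mm$ is the zero set of a section of an oriented orbibundle over an oriented orbifold, and $\vir$ is integration against the pullback of the Thom class. At a regular embedded sphere the isotropy is trivial and the section vanishes transversely, which gives the stated property. We will not need the invariance of $\vir$ under any change of choices, nor any of the Gromov--Witten axioms.

\subsection{Counting horizontal spheres}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rat}]
Let $P\to B$ be coupled by $\tau$. We may assume that $\dim B>0$ and apply Proposition~\ref{prop:base}. The bundle $\pi:X=F^*P\to N$ is coupled by the pullback of $\tau$, which we also call $\tau$. Use Thurston's construction, with a vertical complex structure pulled back from $P$, to put a symplectic form and a tame $J$ on the closed manifold $X$. Write
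\[
X_U=\pi^{-1}(U),\qquad r=q\circ\pi:X_U\to S,\qquad X_0=r^{-1}(S_0).
\]
The map $r$ is proper. By (b) we have $X_0=M\times\CP^1\times S_0$. On this set $J$ is a product and $\tau$ is the pullback of a symplectic form on $M$.

Let $A=[pt\times\CP^1\times pt]$, and let $\Mm_U\subset\ov\Mm$ be the open set of stable maps with image in $X_U$. By (d), each of these lies in a fiber of $r$. We make two observations.

\medskip\noindent
{\it (1) The map $\ev_1:\Mm_U\to X_U$ is proper.}
The preimage of a compact set $K$ consists of those $u\in\ov\Mm$ that satisfy $\ev_1(u)\in K$ and have image in the compact set $r^{-1}(r(K))$. Both conditions are closed in $\ov\Mm$.

\medskip\noindent
{\it (2) The preimage of $X_0$ under this map is}
\[
\Mm_0=M\times\CP^1\times\CP^1\times S_0,\qquad \ev_i(x,z_1,z_2,s)=(x,z_i,s),
\]
{\it and on $H^d_c(\Mm_0)$ the functional $\vir$ is integration.}
Indeed, a curve in $\Mm_0$ lies in some $M\times\CP^1\times\{s\}$. Its projection to $M$ has area $\tau(A)=0$, and so is constant. Its projection to $\CP^1$ has the same area as $C$, and so has degree one. Thus it is a sphere $\{x\}\times\CP^1\times\{s\}$ with two marked points $z_1,z_2$, which sit on a ghost component when they coincide. The curves with $z_1\ne z_2$ are embedded. They are regular because the linearized operator is the $\ov\partial$ operator on the sum of $\Oo(2)$ and a trivial bundle. Since $\Mm_0$ is a connected oriented $d$-manifold, $H^d_c(\Mm_0)$ is generated by a class supported on these curves, and Theorem~\ref{thm:vir} applies.

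\medskip
Identify $M$ with the fiber over the point $\Sigma\cap C$, and suppose that $a\in H_\ell(M)$ maps to zero in $H_\ell(X_U)$. We will show that $\langle b,a\rangle=0$ for every $b\in H^\ell(M)$.

By (c) the bundle is trivial over $\Sigma$, so $b$ extends over $\pi^{-1}(\Sigma)$. This is a properly embedded, cooriented submanifold of $X_U$ of codimension two, and the Gysin map takes the extension to a class $\beta\in H^{\ell+2}(X_U)$. As $\Sigma$ meets $C$ once and transversely,
\[
\langle\beta,a\times[\CP^1]\rangle=\pm\langle b,a\rangle .
\]
Let $\eta\in H_c^{\dim X-\ell}(X_0)$ be Poincar\'e dual to $a$, and put
\[
\theta=\ev_1^*\eta\cup\ev_2^*\beta\in H^d_c(\Mm_0).
\]
The class $\ev_1^*\eta$ is dual to the product of $a$ with the sphere traced out by $z_2$. Hence (2) gives
\[
\vir(\theta)=\pm\langle\beta,a\times[\CP^1]\rangle=\pm\langle b,a\rangle .
\]

On the other hand, the image of $\eta$ in $H^*_c(X_U)$ is Poincar\'e dual to the image of $a$, and so is zero. By (1) there is a commutative diagram
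\[
\begin{array}{ccc}
H^*_c(X_0)&\longrightarrow&H^*_c(X_U)\\[2pt]
{\scriptstyle\ev_1^*}\downarrow&&\downarrow{\scriptstyle\ev_1^*}\\[2pt]
H^*_c(\Mm_0)&\longrightarrow&H^*_c(\Mm_U)
\end{array}
\]
whose rows are extension by zero. Since $\ev_2^*\beta$ is defined on all of $\Mm_U$, the class $\theta$ maps to zero in $H^d_c(\Mm_U)$, and therefore also in $H^d(\ov\Mm)$. Thus $\vir(\theta)=0$.

It follows that $\langle b,a\rangle=0$ for all $b$, so that $a=0$. In other words, $X_U\to U$ is c-split. By (a) and Lemma~\ref{le:sur}, so is $P\to B$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:rat} holds for every rationally connected projective manifold $B$, with no hypothesis on its Gromov--Witten invariants. We do not need this below. Such a $B$ is simply connected and is swept out by an irreducible family of rational curves through a general point $x$: see~\cite[Chapter 4]{De}. Only Step 1 of Proposition~\ref{prop:base} has to be changed.

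Take the closure of this family in the stack of one-pointed stable maps that send the marked point to $x$. After a finite cover~\cite[Proposition 2.6]{Vi} and a resolution of singularities, we obtain a family of such stable maps over a projective manifold $Z$. Its total space is smooth along the marked section and near a general fiber. Let $R$ be a projective resolution that leaves the smooth locus unchanged, and identify $Z$ with the marked section. The maps $p:R\to Z$ and $g:R\to B$ then have the properties obtained in Step 1, because a surjective morphism of projective manifolds is onto in rational homology.
\end{rmk}

\section{The remaining bases and the homological action}\label{se:other}

It remains to treat the bases in Theorem~\ref{thm:split} that are not projective manifolds. We use two devices from~\cite{LM}: regarding part of the base as part of the fiber, and collapsing the $1$-skeleton. Lemma~\ref{le:sur} applies to every Hamiltonian bundle, since $\Ham(M)$ is connected.

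\begin{lemma}\label{le:spheres}
Let $B=S^{k_1}\times\dots\times S^{k_n}\times T^\ell$, where all $k_i\ge2$ and $\ell\ge0$. A Hamiltonian bundle $P\to B$ is c-split if its restriction to $pt\times T^\ell$ is.
\end{lemma}

\begin{proof}
By collapsing the complement of a small ball we obtain a degree one map $S^2\times T^{k_i-2}\to S^{k_i}$ that is constant on $pt\times T^{k_i-2}$. Take the product of these maps with the identity of $T^\ell$, and add a circle factor to the domain if its dimension is odd. This gives a map
\[
h:(S^2)^n\times T\to B
\]
that is onto in homology and sends $pt\times T$ into $pt\times T^\ell$. Here $T$ is an even dimensional torus, on which we choose a symplectic form $\omega_T$.

Let $P'=h^*P$, with coupling form $\tau$, and let $M'$ be the part of $P'$ over $pt\times T$. By hypothesis $H_*(M)$ injects into $H_*(M')$. By Lemma~\ref{le:tame}, applied to its vertical tangent bundle, the bundle $M'\to P'\to(S^2)^n$ is coupled by $\kappa\omega_T+\tau$ for large $\kappa$. Theorem~\ref{thm:rat} shows that $H_*(M')$ injects into $H_*(P')$. Hence $h^*P$ is c-split, and so is $P$ by Lemma~\ref{le:sur}.
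\end{proof}

In particular, taking $\ell=0$, Hamiltonian bundles over $S^k$ are c-split for $k\ge2$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:split}]
We may replace $B$ by any homotopy equivalent complex. Complex blowups of products of projective spaces are rational projective manifolds. So are coadjoint orbits, since they are flag varieties and the open Bruhat cell is an affine space. Theorem~\ref{thm:rat} therefore gives (ii) and the first half of (i).

Suppose next that $\dim B\le3$. Because $\Ham(M)$ is connected, the bundle is trivial over the $1$-skeleton $B_1$. It is therefore pulled back from a Hamiltonian bundle over the simply connected complex $K=B/B_1$. By the Hurewicz theorem, $\pi_i(K)\to H_i(K;\Z)$ is onto for $i=2,3$. Hence there is a map from a finite wedge of $2$-spheres and $3$-spheres to $K$ that is onto in homology. In the pullback bundle, any cohomology class of the fiber over the wedge point extends over each sphere, and so over the whole wedge by the Mayer--Vietoris sequence. Now Lemma~\ref{le:sur} proves (iii).

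In particular, Hamiltonian bundles over $T^\ell$ are c-split for $\ell\le3$. The second half of (i) follows from Lemma~\ref{le:spheres}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:act}]
We follow~\cite{LM}. The space $H_*(M)$ is a module over the Pontryagin algebra $H_*(\Ham(M))$, which is generated by spherical classes~\cite[Appendix]{MM}. The class of a map $\phi:S^k\to\Ham(M)$, $k>0$, acts by the connecting homomorphism in the Wang sequence of the bundle $P_\phi\to S^{k+1}$ obtained by clutching with $\phi$. The image of this homomorphism is the kernel of $H_*(M)\to H_*(P_\phi)$, which is zero by Theorem~\ref{thm:split}.
\end{proof}

\end{document}
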